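# A Coding Theorem for Enumerable Sets with Polylogarithmic Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a probabilistic machine enumerates a set with probability $2^{-k}$, then the set, finite or infinite, is enumerated by a program of length $k+O(\log^2 k)$. The best published bound is $2k+O(\log k)$.

## 1 Introduction

In [Epstein 2015], the coding theorem was extended from strings to finite maps $f$. Up to logarithmic terms,
$$\min_x \mathbf K(x)+f(x)\le-\log\sum_x \mathbf m(x)2^{-f(x)}+\mathbf I(f;\mathcal H).$$
The idea of the proof is to trade a measure for a list. A target of weight $2^{-k}$ meets a simple list with roughly $2^k$ entries, and a position in that list serves as a description. The last term, the information that the halting sequence has about $f$, pays for finding the list.

We also use positions in a list as descriptions, in a problem about enumerations that goes back to [Chaitin 1976] and [Solovay 1977]. Let $I(A)$ be the length of the shortest program that enumerates $A\subseteq\mathbb N$. Let $H(A)$ be the negative logarithm of the probability that a random program enumerates $A$. The problem is how far $I(A)$ can exceed $H(A)$. Solovay proved $I(A)\le 3H(A)+O(\log H(A))$, and the constant has since been lowered to 2. We show that the excess is only polylogarithmic:
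$$I(A)\le H(A)+O\big(\log^2(H(A)+2)\big).$$
This holds for every enumerable set, and there is no term involving the halting sequence. We do not determine whether the square can be removed.

Epstein's lists are obtained by random sampling. Sampling does not work here, because a sampled enumeration need not be computable and the probability of a set can fall as well as rise. We instead build the list while the enumerations run.

## 2 Related Work

A set that is enumerated with positive probability is enumerable [de Leeuw et al. 1956]. The quantities $I$ and $H$ are from [Chaitin 1976]. The constant 3 of [Solovay 1977] was lowered to 2 for finite sets in [Vereshchagin 2007], and for all sets in [Shekhovtsov et al. 2026]. Descriptions by position in a list also appear in [Epstein and Levin 2011] and [Epstein 2015].

Solovay's proof uses a game of Martin, for which [Ageev 2002] proved a quadratic lower bound. Our construction is not a strategy for that game. A quadratic bound is also optimal for online chain partitions of up-growing orders when only the width is known [Felsner 1997].

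Lemma 4.1 handles infinite sets with Solovay's device of giving an approximate probability as advice, which is also used in [Shekhovtsov et al. 2026]. Lemma 4.2 uses two standard tools, the Schur test and Khas'minskii's iteration of Markov's inequality. Both are written out where needed.

## 3 Conventions

Logarithms are binary. The uniform measure of $E\subseteq\{0,1\}^\infty$ is $|E|$. The total mass of a finite measure $\phi$ is $\|\phi\|$. We use Dilworth's theorem [Dilworth 1950]: a finite order with no antichain larger than $n$ is a union of at most $n$ chains.

### 3.1 Enumerations

Fix a probabilistic machine. On random tape $\alpha$ it enumerates a finite set $W_t^\alpha$ within $t$ steps, and $W^\alpha=\bigcup_tW^\alpha_t$. Put
$$\mathbf P(A)=|\{\alpha:W^\alpha=A\}|,\qquad H(A)=-\log \mathbf P(A).$$
Let $I(A)$ be the length of a shortest self-delimiting program that enumerates $A$ on an optimal machine. If the probabilistic machine is this optimal machine run on random bits, then $H(A)\le I(A)$.

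### 3.2 Places and Tokens

A *place* is a finite subset of $\mathbb N$. Places are ordered by inclusion, and ${\downarrow}x$ is the set of places contained in $x$. A *token* is an indivisible object that starts at $\emptyset$ and only moves upward. Its *limit* is the union of the places it visits. A computable process with a stock of $M$ tokens is thus a list of $M$ enumerations.

### 3.3 Banks

A *bank* $(K,Q,P)$ has a rational size $K\ge1$ and positive integer batch sizes $Q$ and $P$. Its *client* starts with $K$ units of *cash* and $K$ units of *receipts* at $\emptyset$. Both can be divided into rational amounts. The client has three kinds of moves.

1. Move cash, receipts or tokens upward.
2. *Purchase:* at one place, exchange $Q$ cash for $Q$ tokens and $Q$ receipts.
3. *Sale:* at one place, exchange $P$ tokens and $P$ receipts for $P$ cash.

Each bank has its own cash and receipts. The tokens in a sale may have come from anywhere.

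A computable procedure *serves* a client if it delivers the tokens for every purchase. It receives the tokens of every sale. It may have its own stock of tokens at $\emptyset$, and it may itself be a client of other banks. Such procedures compose: each move, together with the moves it causes, is processed completely before the next. All procedures below are uniform in their parameters. Two facts are immediate.

* **(F1)** If $P>2K$, no sale is possible, so a stock of $\lfloor K\rfloor$ tokens serves the bank.
* **(F2)** Banks with the same batch sizes can be served from one bank with those batch sizes, provided its size is at least the sum of theirs.

A client is *carried* by another client, the *carrier*, if each of its purchases is made while a purchase of the carrier at the same place is being processed, with at most one for each purchase of the carrier. This relation is reflexive and transitive.

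Throughout, $k$ is a sufficiently large integer, and $\lambda$ is the power of two with $k^4\le\lambda<2k^4$. From Lemma 4.2 on, all bank sizes are assumed to be at most $2^{2k}$. This is checked in the proof of the theorem.

## 4 Coding Theorem for Enumerable Sets

**Theorem.** *If $\mathbf P(A)>0$, then $I(A)\le H(A)+O(\log^2(H(A)+2))$.*

*Proof Sketch.* Lemma 4.1 gives a client whose tokens enumerate all sets of probability about $2^{-k}$. It remains to serve this client from a small stock. Lemma 4.2 multiplies the sale batch by about $Q$, at the cost of a factor $\lambda$ in size. Repeating only this step until (F1) applies would give an error of order $\sqrt{k\log k}$. Lemma 4.4 stops these factors from accumulating, by diverting almost all trade to a bank with a larger purchase batch. Together they nearly square the batch sizes at a cost of $\lambda^4$ (Lemma 4.5), so $\lceil\log k\rceil$ rounds suffice.

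**Lemma 4.1.** *Let $\varepsilon\in(0,1)$ be dyadic. There is a computable client of the bank $(4Q/\varepsilon,Q,Q)$ which, for every $A$ with $\varepsilon<\mathbf P(A)<1.1\varepsilon$, keeps forever a token with limit $A$.*

*Proof.* At stage $t$, each tape $\alpha$ has a *home*, which is a place contained in $W_t^\alpha$. Initially every home is $\emptyset$. At each stage the home takes finitely many values, each on a clopen set.

We maintain finitely many disjoint clopen sets of tapes, called *groups*. The members of a group share a home, its *base*. A group has a level $n$, and has $Q$ tokens and $Q$ receipts at a place $B$ with $\text{base}\subseteq B\subseteq[0,n)$. A member is a *supporter* if $W_t^\alpha\supseteq B$. The supporters of a group always have measure at least $\varepsilon/4$. The cash at a place $x$ is
$$(4Q/\varepsilon)\,|\{\alpha:\text{the home of }\alpha\text{ is }x\}|-Q\cdot\#\{\text{groups with base }x\},$$
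which is nonnegative.

To *dissolve* a group, sell its tokens and change to $B$ the home of a set of supporters of measure $\varepsilon/4$. This preserves the formula.

At stage $t$, go through the pairs $(n,\sigma)$ with $n\le t$ and $\sigma\subseteq[0,n)$ that have not yet founded a group. Let $Y=\{\alpha:W^\alpha_t\cap[0,n)=\sigma\}$. A group *blocks* the pair if it meets $Y$ in measure at least $2\varepsilon/3$. If $|Y|\ge\varepsilon$ and no group blocks the pair, do the following.

1. Dissolve each group whose supporters outside $Y$ have measure less than $\varepsilon/4$. Remove $Y$ from the other groups.
2. If the tapes in $Y$ with home contained in $\sigma$ have measure at least $\varepsilon$, choose a clopen subset of them of measure $\varepsilon$. Move its homes and cash to $\sigma$ and purchase there. This *founds* a group of level $n$ with base and place $\sigma$.

End the stage by trying to *advance* each group. Suppose it has level $n$ and place $B$, and members of measure at least $\varepsilon/2$ share a value $\sigma\supseteq B$ of $W_t^\alpha\cap[0,n+1)$. Then move its tokens and receipts to $\sigma$ and raise its level by one.

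Fix $A$ and let $E=\{\alpha:W^\alpha=A\}$. Let $X$ be the set of tapes that enumerate a new number below $n_0$ after time $t_0$. Put
$$E'=E\setminus X,\qquad E''=X\cup\{\alpha:W^\alpha\cap[0,n_0)=A\cap[0,n_0)\}.$$
Choosing first $n_0$ and then $t_0$ large, we get
$$|E'|>\varepsilon,\qquad |E''|<1.1\varepsilon,\qquad |E''\setminus E'|<0.05\varepsilon.$$
From stage $t_0$ on, a set $Y$ that meets $E'$ contains $E'$ if $n<n_0$, and is contained in $E''$ if $n\ge n_0$. Call a group *old* if it was founded before stage $t_0$ or with level below $n_0$. There are finitely many old groups. Every other group is disjoint from $E'$ or contained in $E''$.

We claim that some group $G$ is never dissolved and always has $|G\cap E|\ge0.6\varepsilon$.

Suppose first that a group is founded inside $E''$ at a stage $t\ge t_0$. It meets $E'$ in measure above $0.95\varepsilon$, so it blocks every later $Y$ of measure at least $\varepsilon$ that meets $E'$. It therefore loses only members outside $E'$. Its supporters keep measure at least $0.45\varepsilon$, and the claim holds.

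Otherwise, the homes of tapes in $E'$ change only when old groups are founded or dissolved. They are eventually constant, with finitely many values, all finite subsets of $A$. Take $n>\max(n_0,t_0)$ so large that they all lie in $\sigma=A\cap[0,n)$. The pair $(n,\sigma)$ never founds a group, although $|Y\cap E'|\ge\varepsilon$ at all late stages. So it is blocked at all late stages, necessarily by old groups. One of them blocks it infinitely often. Since $Y\subseteq E''$ and groups only shrink, that group always meets $E$ in measure at least $(2/3-0.05)\varepsilon$. The claim follows.

The members of $G$ outside $E$ have measure at most $0.4\varepsilon$. So each advance is witnessed by tapes of $E$ of measure at least $0.1\varepsilon$, and the place of $G$ is always contained in $A$. The group advances infinitely often, because for fixed $n$ the measure of the tapes in $E$ that disagree with $A$ on $[0,n+1)$ tends to zero. For the same reason, each $a\in A$ is included in all sufficiently late advances. Hence the tokens of $G$ have limit $A$. ∎

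**Lemma 4.2.** *For every positive integer $P'\le PQ/256$, the bank $(K,Q,P)$ can be served from the bank $(\lambda K,Q,P')$, by a procedure that is carried by its own client.*

*Proof.* Call the second bank the *supplier*, and let $\Lambda=\lambda/12$.

**Accounts.** The procedure keeps finitely many accounts. Account $i$ has a place $x_i$, a weight $w_i$ and a size $\sigma_i$. The weights sum to $12K$. There are three kinds.

* A *coin* holds one token. It has $\sigma_i=1$ and $3/4<w_i\le1$.
* A *parcel* travels with $\sigma_i$ of the client's receipts. It has $3/4<w_i/\sigma_i\le1$. All the client's receipts belong to parcels.
* A *bin* has $\sigma_i=0$.

We start at $\emptyset$ with one parcel of size and weight $K$, and one bin of weight $11K$.

Each place $z$ has a *claim* $y(z,i)\ge0$ on each coin or bin $i$, positive only if $x_i\subseteq z$. We maintain $\sum_z y(z,i)=w_i$ and
$$\sum_i y(z,i)=6\,(\text{client's cash and receipts at }z)-(\text{weight of parcels at }z).$$
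When the client moves cash or receipts, we move the corresponding claims and parcels, splitting parcels proportionally.

**Sales.** The parcels attached to the $P$ receipts are merged, and their weight is divided equally among $P$ new coins at the place of the sale. These coins are wholly claimed by that place. We call this event a *pool*.

**Purchases.** At a purchase at $z$, the claims of $z$ total at least $6Q$. We try to reserve $Q$ coins, one at a time. Suppose some unreserved coins with $y(z,i)>0$ have places forming a chain, and the claims of $z$ on them total at least 1. Let $j$ be a highest of them. Exchange all other places' claims on $j$ for equal claims of $z$ on the remaining coins of the chain. This is possible because $w_j\le1$. Now $z$ claims all of $j$, and we reserve $j$.

If $Q$ coins are reserved, move them to $z$, deliver their tokens, cancel their claims and turn them into parcels.

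Otherwise the reserved coins stay where they are. The other claims of $z$ total at least $5Q$. Those on unreserved coins total less than 1 along every chain. Choose amounts $d_i\le y(z,i)$ with sum $Q$ in one of two ways.

* *Plain mint.* If $z$ claims at least $Q$ from bins, use only bins.
* *Thin mint.* Otherwise $z$ claims at least $4Q$ from unreserved coins. Take $d_i$ proportional to these claims. Then
$$\sum d_i<1/4\quad\text{along every chain of places.}\tag{1}$$

Subtract $d_i$ from $w_i$ and from $y(z,i)$. Use this weight to form a parcel of size and weight $Q$ at $z$. Purchase $Q$ tokens from the supplier at $z$ and deliver them. These are the only purchases from the supplier, so the procedure is carried by its client.

A coin whose weight has fallen to $3/4$ or less is *retired*. It becomes a bin with the same claims, and its token stays at its place as an *idle* token. By (1), the weight at retirement lies in $(1/2,3/4]$.

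**The network.** Record the movements of weight as a flow of value $12K$ in a finite acyclic network. It has one source, and one sink for each account of positive weight. Each split, pool, withdrawal or mint extends the network from the sinks concerned. Each pool and each mint is a single vertex. We regard the initial parcel as coming from a plain mint. An idle token $c$ is identified with the vertex that was its coin's sink at retirement. Its place is denoted by $x_c$. Places do not decrease along arcs.

Let $m(v)$ be the flow through a vertex $v$. Following outgoing arcs in proportion to their flow defines a measure $\mathbb P$ of mass $12K$ on source-to-sink paths. Given that a path visits $v$, its future and past are independent. They are the *forward* and *backward* random walks from $v$. Extending the network does not change the distribution of old path prefixes.

Let $\mu_c(i)$ be the probability that the forward walk from $c$ ends in account $i$. The *debt* of account $i$ is $D_i=\sum_{c\text{ idle}}\mu_c(i)$. We will show that after every move
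$$D_i\le(\Lambda/2-3)\,w_i.\tag{2}$$

**Paying the supplier.** Account $i$ keeps at its place $\sigma_i$ of the supplier's receipts and
$$\Lambda w_i-2D_i-\sigma_i\tag{3}$$
of the supplier's cash. Each idle token keeps one receipt and a deposit of one unit of cash. The supplier's initial allowance covers these amounts.

The quantity $\Lambda w_i-2D_i$ splits and merges along with the weight, and by (2) it is at least $6w_i$. So a mint brings at least $6Q$ cash to $z$, of which it spends $Q$. A coin that loses weight keeps more than 2 units. At retirement, its size drops by 1 and its debt rises by 1, which releases exactly the deposit. So if (2) holds before a move, the move can be paid for while preserving (3).

**Selling idle tokens.** For idle $c$ and $c'$, say that $c$ is *near* $c'$ if $x_c\subseteq x_{c'}$ and
$$\mu_c\{i:x_i\supseteq x_{c'}\}\ge1/2.$$
At the end of each move, while some $c'$ has at least $P'$ idle tokens near it, move $P'$ of them with their receipts to $x_{c'}$ and sell them to the supplier.

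To restore (3), for each token $c$ sold we must pay $2\mu_c(i)$ to each account $i$. This totals 2 units, of which at least 1 is owed to accounts above $x_{c'}$. Pay those accounts the unit obtained from the sale. Pay the rest from the deposit, which lies below every account in the support of $\mu_c$.

When this loop ends, fewer than $P'$ idle tokens are near any given one. It remains to deduce (2).

Let $n$ be the number of idle tokens. Before the move this number was $\sum_iD_i\le12K(\Lambda/2-3)$, and the move retired at most $16K$ coins. Hence $n\le\lambda K/2\le2^{2k-1}$. Also $12K\le2^{2k-1}$.

A *step* of a path is a segment from an idle vertex $c$ to the next idle vertex $c'$. It is *near* if $c$ is near $c'$, and *far* otherwise.

**Far steps are few.** Define
$$h(c)=\sum_i\mu_c(i)\log\frac{2w_i}{\mu_c(i)}.$$
Every term is nonnegative, since $m(c)\mu_c(i)\le w_i$ and $m(c)>1/2$. By Jensen's inequality, $h(c)\le\log 24K\le2k$.

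Let $p(c,c')$ be the probability that the next idle vertex after $c$ is $c'$. Then $\mu_c\ge\sum_{c'}p(c,c')\mu_{c'}$, so
$$h(c)\ge\sum_{c'}p(c,c')\Big(h(c')+\sum_i\mu_{c'}(i)\log\frac{\mu_{c'}(i)}{\mu_c(i)}\Big).$$
The inner sum is at least $-\log\mu_c(\operatorname{supp}\mu_{c'})$. This is nonnegative, and it exceeds 1 for a far step. By induction from the sinks, the expected number of far steps after $c$ is at most $h(c)\le2k$.

So from any idle vertex, the probability of $4k$ further far steps is at most $1/2$. Applying this $4k$ times with the Markov property,
$$\mathbb P(\text{at least }16k^2\text{ far steps})\le12K\,2^{-4k}.\tag{4}$$

**Runs of near steps are short.** Let $T=T_0+T_1$ be the transition kernel of near steps. Here $T_1$ counts the steps that contain a thin mint, and $T_0$ counts the others. We bound their norms on $L^2(m)$ over the idle vertices.

For a step $s$ from $c$ to $c'$, let $\mathbb P(s)$ be the measure of the paths containing it. Suppose a family of steps has positive weights $R(s)$ such that, for all $c$ and $c'$,
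$$\sum_{s\text{ from }c}\mathbb P(s)R(s)\le m(c),\qquad\sum_{s\text{ to }c'}\mathbb P(s)/R(s)\le\beta\, m(c').\tag{5}$$
Cauchy–Schwarz, applied to $\sum_s\mathbb P(s)f(c)g(c')$, shows that the kernel of the family has norm at most $\sqrt\beta$.

For $T_1$, take $R=1$. Let $v$ be a thin mint, and let $d(u)$ be the weight it takes from coins whose most recent pool is $u$. The pools on a path have places forming a chain, and each has $m(u)\ge3P/4$. By (1), the backward walk from $v$ visits a given idle $c$ with probability at most
$$\sum_u\frac{d(u)}Q\cdot\frac{\mathbb P(c,u\in\gamma)}{m(u)}\le\frac4{3PQ}\int_{\gamma\ni c}\ \sum_{u\in\gamma}d(u)\,d\mathbb P(\gamma)\le\frac{m(c)}{3PQ}\le\frac1{4PQ}.$$
Now condition the backward walk from $c'$ on the first thin mint it meets. Fewer than $P'$ vertices are near $c'$, so (5) holds with $\beta=P'/(4PQ)\le2^{-10}$. Thus $\|T_1\|\le1/32$.

For $T_0$, let $R(s)$ have a factor $w/w'$ for each withdrawal at which $s$ stays in a coin whose weight falls from $w$ to $w'$. Then $\mathbb P(s)R(s)/m(c)$ is the probability of $s$ for the modified walk that always stays in the coin. This gives the first part of (5).

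For the second part, consider any coin or parcel, and let $r=w_i/\sigma_i$. Let $g$ be the mean of $1/R$ over the backward walk from it, stopped at the first mint. We claim that
$$rg\le(4r-1)/3.\tag{6}$$
At a mint, $r=g=1$. Splitting changes neither quantity. A pool replaces both $r$ and $rg$ by their size-weighted averages. A withdrawal from $r$ to $r'$ multiplies $rg$ by $(r'/r)^2$, and $(4r-1)/r^2$ is nonincreasing for $r\ge1/2$. So (6) is preserved.

At retirement $r\le3/4$, so (6) gives $g\le8/9$. A step starts in a bin and so contains a mint, and all factors of $R$ are at least 1. Hence (5) holds with $\beta=8/9$.

Therefore $\|T\|\le\sqrt{8/9}+1/32<0.98$. Since $0.98^{35}<1/2$,
$$\mathbb P(140k\text{ consecutive near steps})\le\langle1,T^{140k}1\rangle\le n\,2^{-4k}.\tag{7}$$

**The debt bound.** Let $N(\gamma)\le n$ count the idle vertices on a path $\gamma$. By (4) and (7),
$$\mathbb P(N>2240k^3)\le(12K+n)2^{-4k}\le2^{-2k}.$$
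The integral of $N$ over this event is at most $1/2$. So among the paths through any vertex $v$ with $m(v)>1/2$, the mean of $N$ is at most $2240k^3+1$.

Go backward from the sink of account $i$ to the first such vertex $v$, possibly the sink itself. All pools, mints and idle vertices have flow above $1/2$, so this route is unique and contains no idle vertex other than possibly $v$. By the Markov property at $v$, the mean of $N$ among paths ending in $i$ is also at most $2240k^3+1$. Since $m(c)>1/2$ for idle $c$,
$$D_i\le2(2240k^3+1)\,w_i.$$
As $\Lambda\ge k^4/12$, this proves (2). ∎

A finitely supported measure $\phi$ on places is *$\delta$-spread* if every chain has mass at most $\delta\|\phi\|$. Sums and multiples of $\delta$-spread measures are $\delta$-spread.

**Proposition 4.3.** *Let $\phi=\sum_Fp_F\pi_F$ be a finite sum, where $p_F>0$ and $\pi_F$ is a $\delta$-spread probability measure on ${\downarrow}u_F$. Suppose $\|\phi\|\ge16Q$ and $\phi({\downarrow}u_F)<Q$ for every $F$. Then there is a $(\delta/2)$-spread $\psi\le\phi$ with $\|\psi\|\ge\|\phi\|-8Q$.*

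*Proof.* Let $q=\|\phi\|$. Remove disjoint chains $C_1,C_2,\dots$ of mass greater than $\delta q/4$ for as long as possible, and let $\psi$ be what remains. Since $\pi_F(C_j)\le\delta$,
$$\sum_j\sum_{v\in C_j}\pi_F(v)\,\phi(C_j\cap{\downarrow}v)\le\delta\sum_j\phi(C_j\cap{\downarrow}u_F)\le\delta Q.$$
Multiply by $p_F$ and sum over $F$. Any two places in $C_j$ are comparable, so
$$\delta Qq\ge\frac12\sum_j\phi(C_j)^2\ge\frac{\delta q}8\sum_j\phi(C_j).$$
Thus at most $8Q$ was removed, and $\|\psi\|\ge q/2$. Every chain has $\psi$-mass at most $\delta q/4\le(\delta/2)\|\psi\|$. ∎

The next lemma cancels the growth in size caused by Lemma 4.2.

**Lemma 4.4.** *Fix a client of a bank $(K_0,Q,P_0)$ as carrier. Suppose $m=P_0/\lambda^2$ is an integer and $2\lambda m$ divides $P$. A procedure that sees the carrier's moves can serve every carried client of $(K,Q,P)$ from the two banks*
$$\textit{wholesale: }\ (K+\lambda K_0,\ m+Q,\ m),\qquad\textit{retail: }\ \Big(\frac K{2\lambda}+\lambda K_0,\ Q,\ \frac P{2\lambda}\Big).$$
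*As a client of the retail bank, the procedure is carried by the same carrier.*

*Proof.* Put $\theta=1/(2\lambda)$, $\eta=\lambda^{-2}$, $L=3k$ and $s=20L$. Then $\eta sL\le\theta$.

Represent a unit of the client's cash by $1-\theta$ wholesale cash and $\theta$ retail cash, and likewise for receipts. A sale by the client becomes one retail sale and $(1-\theta)P/m$ wholesale sales. Only purchases remain to be handled.

Every unit of cash that the procedure holds for itself travels with one receipt of the *other* bank.

**Wallets.** Divide the carrier's $2K_0$ units of cash and receipts into *lots*, each with a *wallet*. When a lot is split, its wallet is split proportionally. The lots used in one purchase or sale of the carrier are merged, together with their wallets. A wallet contains the following.

* A *purse* with cash of both banks, which travels with the lot.
* For each $0\le h<L$, a $2^{-h}$-spread measure $\ell_h$ of wholesale cash. This cash lies below the lot, at places of earlier purchases of the carrier.
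* For each $0\le h<L$, shares of total value $f_h$ in *funds* of level $h$ located below the lot. Funds are defined in the next paragraph.

The total value of a wallet is always $8sL$ per unit of its lot. Initially all of it is retail cash in the purse. The terms $\lambda K_0$ cover this cash and its accompanying receipts.

**Funds.** Suppose the carrier sells at $u$. For each $h$ such that the merged wallet has $a=\|\ell_h\|\ge sP_0$, create a fund of level $h$ at $u$. It has two parts.

* Its *portfolio* is the cash $(1-\eta)\ell_h$, which stays where it is.
* Its *reserve* lies at $u$. It consists of the other $\eta a$ wholesale cash of $\ell_h$, and $\eta a$ retail cash from the purse.

The wallet gives up $\ell_h$ and receives all the shares, of value $(1+\eta)a$. A fund redeems shares at face value. It pays proportionally from its portfolio until that is empty. Then it pays from its reserve, in equal parts of the two kinds of cash.

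An intact reserve has at least $\eta P_0=m$ wholesale cash. If a further $Q$ wholesale cash is brought to $u$, we can purchase $m+Q$ tokens and sell $m$ of them. This yields $Q$ tokens and $Q$ receipts, and leaves the reserve intact.

**Purchases.** Suppose the client purchases at $z$. We use the wallet of the lot of size $Q$ in the carrier's current purchase. Put $s_h=s-10h$.

If the purse has less than $sQ$ wholesale cash, skip the following loop. Otherwise take out $sQ$ of it at $z$, and call this $\psi_0$. For $h=0,1,\dots$, we are given a $2^{-h}$-spread measure $\psi_h$ of mass $s_hQ$. Add it to $\ell_h$ and proceed as follows.

1. If $f_h<2sQ$, stop. Otherwise redeem level-$h$ shares of value $(1+\eta)s_hQ$, without yet moving the cash. Let $\phi$ be the part paid from portfolios.
2. If at least $2Q$ was paid from reserves, stop.
3. If a fund that contributed to $\phi$ has a place $u$ with $\phi({\downarrow}u)\ge Q$, bring $Q$ of that cash to $u$. The fund's reserve is still there in full. Obtain $Q$ tokens and receipts as above, move them to $z$, and stop.
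4. Otherwise $\|\phi\|>(s_h-2)Q$, and Proposition 4.3 applies. Scale its output down to get $\psi_{h+1}\le\phi$ of mass $s_{h+1}Q$, and continue.

The loop stops before level $L$. To see this, note that purchases of the carrier at incomparable places use disjoint portions of its $2K_0$ units. By Dilworth's theorem, its purchase places are covered by at most $2K_0\le2^{2k+1}$ chains. So a nonzero $2^{-h}$-spread measure on these places has $h\le2k+1<L$.

After the loop, move all redeemed cash that was neither spent nor passed to the next level into the purse. Unless case 3 occurred, make a retail purchase at $z$ with cash from the purse. These are the only retail purchases, so they are carried.

In either case we have spent $Q$ cash. At $z$ we now have $Q$ tokens and $Q$ free receipts of each bank. Give the client its tokens, $(1-\theta)Q$ wholesale receipts and $\theta Q$ retail receipts. Put its payment in the purse. The remaining receipts are exactly those needed to accompany that payment. The value of the wallet is unchanged.

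**The purse is never overdrawn.** We check that the following bounds hold per unit of each lot.

* (a) $\|\ell_h\|<s$ for lots of cash, and $\|\ell_h\|<2s$ for lots of receipts.
* (b) $(1+\eta)\|\ell_h\|+f_h\le6s$.
* (c) The purse has at most $s+1$ wholesale cash.

All three survive splitting and merging.

For (a), a purchase of the carrier turns cash into receipts and adds at most $s$ per unit. At a sale, the creation of funds restores the first bound.

For (b), creating a fund does not change the left side. Neither does adding $\psi_h$ and then redeeming. The left side grows only when the loop stops in case 1, and it is then below $(1+\eta)2s+2s$.

For (c), the bound is clear if the loop is skipped. Otherwise let it stop at level $j$. In case 2, at least $Q$ of the last redemption is retail cash. In case 3, $Q$ of it is spent. In both cases the wholesale cash in the purse changes, per unit, by at most
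$$(1-\theta)-s_0+\sum_{h<j}\big((1+\eta)s_h-s_{h+1}\big)+\big((1+\eta)s_j-1\big)\le-\theta+\eta sL\le0.$$
In case 1 the last bracket, which is positive, is absent. This proves (c).

By (b) and (c), the retail balance of the purse after any operation is at least $8sL-6sL-(s+1)>1$ per unit. So there is always enough retail cash for a purchase or a new reserve, even before the client's payment is added. ∎

**Lemma 4.5.** *Let $P$ be a power of two with $\lambda^4\le P\le Q$, and let $m=P^2/\lambda^3$. The bank $(K,Q,P)$ can be served from the bank $(\lambda^4K,\ m+Q,\ m)$ and a stock of at most $\lambda^4K$ tokens.*

*Proof.* By Lemma 4.2, serve the client from the bank $(K_0,Q,P_0)$ with $K_0=\lambda K$ and $P_0=P^2/\lambda=\lambda^2m$. Take the resulting client of this bank as the carrier for all that follows. Define
$$\mathcal B_j=(2\lambda^2K_0,\ Q,\ 2^jP_0).$$
The carrier is itself a carried client of $\mathcal B_0$.

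By Lemma 4.4, a carried client of $\mathcal B_j$ is served from a wholesale bank $(3\lambda^2K_0,\ m+Q,\ m)$ and the retail bank
$$\big(2\lambda K_0,\ Q,\ 2^jP_0/(2\lambda)\big).$$
Since $Q\ge1024\lambda$, Lemma 4.2 serves this retail bank from $\mathcal B_{j+1}$. By transitivity, the new client is again carried. So the sale batch has doubled and the size has not grown.

Repeat this $3k$ times. By (F1), $\mathcal B_{3k}$ is served from at most $2\lambda^3K$ tokens. By (F2), the $3k$ wholesale banks are served from one bank of size $9k\lambda^3K\le\lambda^4K$. ∎

**Theorem 1.** *If $\mathbf P(A)>0$, then $I(A)\le H(A)+O(\log^2(H(A)+2))$.*

*Proof.* Let $k$ be the larger of $\lceil H(A)\rceil$ and a sufficiently large constant. Let $\varepsilon$ be the largest multiple of $2^{-k-5}$ strictly below $\mathbf P(A)$. Then $\varepsilon\ge31\cdot2^{-k-5}$ and $\mathbf P(A)<1.1\varepsilon$. Given $k$, the number $\varepsilon$ takes $O(1)$ bits to specify.

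Apply Lemma 4.1 with $Q=\lambda^4$. We get a computable client of $(K,\lambda^4,\lambda^4)$, with $K\le2^{k+3}\lambda^4$, that keeps a token with limit $A$.

Apply Lemma 4.5 repeatedly. After $i$ rounds, the remaining bank has size $\lambda^{4i}K$, sale batch $\lambda^{3+2^i}$, and a purchase batch at least as large. Stop after $t=\lceil\log k\rceil$ rounds. Every bank size that occurs is at most
$$\lambda^{4t}K=2^{k+O(\log^2k)}\le2^{2k},$$
as was assumed. The last sale batch is at least $\lambda^k>2^{2k+1}$, so (F1) applies.

The client is therefore served from a total stock of $2^{k+O(\log^2k)}$ tokens, by a process computable from $k$ and $\varepsilon$. One of these tokens has limit $A$. A program that is given $k$, $\varepsilon$ and the index of this token simulates the process and prints the elements of every place the token visits. Its length is $k+O(\log^2k)$. ∎

## 5 Partial Functions

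The proof of Theorem 1 used no special property of the probabilistic machine. It therefore also bounds how much random guessing can save in specifying a program by its behavior.

**Theorem 2.** *Fix an oracle machine $M$. Suppose that, for a uniformly random oracle $\alpha$, the partial function $M^\alpha$ equals $f$ with probability at least $2^{-k}$, where $k\ge2$. Then $f$ is computed, with exactly its domain, by a program of length $k+O(\log^2k)$ that uses no oracle.*

*Proof.* Apply Theorem 1 to the machine that enumerates the graph of $M^\alpha$. This gives a program of the stated length that enumerates the graph of $f$. On input $x$, run it until a pair $(x,y)$ appears, and output $y$. ∎
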